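# Sharp heat kernel bounds for kinetic Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two-sided bounds with the sharp exponent for the transition density of kinetic Brownian motion, or equivalently for the end-to-end distribution of the worm-like chain. They hold for all times and up to the boundary of the support. The square root of the exponent is the sum of the square roots of a least bending energy and an entropy. We also obtain the small-time bounds on every closed Riemannian manifold.

## 1. Introduction

Kinetic Brownian motion is the unit-speed random curve whose tangent is a spherical Brownian motion. It is the worm-like chain of polymer physics [8] and Mumford's direction process in computer vision [15]. It is also a basic example of a diffusion that is hypoelliptic only through its drift, so that no distance function governs its density.

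The size of this density has been known only in particular regimes. We determine it in all regimes at once, with the accuracy of the Li–Yau bounds [11] for Brownian motion. One expects the exponent to be the energy of a minimal elastica. This turns out to be correct only until the curve is pulled nearly straight.

### 1.1. Sharp bounds

Let $n\ge2$ and $m=n-1$, and let $S\subset\mathbf R^n$ be the unit sphere. Let $V$ be Brownian motion on $S$ with generator $\frac12\Delta$ and $V_0=u$, and put $X_t=\int_0^tV_s\,ds$. By Hörmander's theorem, $(X_t,V_t)$ has a smooth density $p_t(x;u,v)$, which vanishes for $|x|\ge t$. We call $(t,x,u,v)$ *data* if $|x|<t$.

The *energy* of the data is
$$E=E_t(x;u,v):=\min\Big\{\frac12\int_0^t|w'|^2 \;\Big|\; w\in H^1([0,t];S),\ w(0)=u,\ w(t)=v,\ \int_0^tw=x\Big\}.$$
This is half the bending energy of a minimal clamped elastica of length $t$. For a unit vector $e$, let $\Lambda(\lambda)$ be the top eigenvalue of $\frac12\Delta+\lambda\langle\cdot,e\rangle$ on $S$. The *entropy* is $tI(|x|/t)$, where
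$$I(r):=\sup_{\lambda\ge0}\big(\lambda r-\Lambda(\lambda)\big).$$
Finally, let $\mathcal V(t):=t^{2n}$ for $t\le1$ and $\mathcal V(t):=t^{n/2}$ for $t\ge1$.

**Theorem 1.1.** *For every $\varepsilon\in(0,1)$ there is $C=C(n,\varepsilon)$ such that all data satisfy*
$$\frac{1}{C\,\mathcal V(t)}\,e^{-(1+\varepsilon)\Phi}\le p_t(x;u,v)\le\frac{C}{\mathcal V(t)}\,e^{-(1-\varepsilon)\Phi},\tag{1.1}$$
*where*
$$\Phi:=\Big(\sqrt{E}+\sqrt{tI(|x|/t)}\Big)^2.$$

Two special cases are a Varadhan formula and the exact rate of vanishing at full extension.

**Corollary 1.2.** (i) *Locally uniformly in $|x|<1$ and $u,v\in S$,*
$$\lim_{t\to0}t\log p_t(tx;u,v)=-E_1(x;u,v).$$
(ii) *If $u,v$ make angles $\theta_u,\theta_v\in[0,\pi]$ with $e\in S$, then for every $t>0$,*
$$\lim_{\delta\to0}\delta\log p_t((t-\delta)e;u,v)=-\Big(4\sin^2\frac{\theta_u}4+4\sin^2\frac{\theta_v}4+\frac{mt}4\Big)^2.$$

**Remark 1.3.** The entropy cannot be dropped, however small $t$ is. In (ii) with $u=v=e$, we have $E\to0$ but $p_t\to0$. The cross term in $\Phi$ cannot be dropped either. When $\theta_u,\theta_v$ are of order $\sqrt t$, it has the same order in (ii) as the two squares.

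Bounds with unmatched constants in the exponent are due to Delarue–Menozzi [6] for chains of Kolmogorov type. Cinti–Menozzi–Polidoro [4] obtained such bounds for polynomial models, and there both an energy and a small-ball term appear near the boundary of the support.

For planar kinetic Brownian motion, Franchi [7] studied small-time equivalents at fixed endpoints. Perruchaud [16] proved a full expansion at the typical scale. He also proved a large deviation principle for $(X_t/t,V_t)$, but left the meaning of that scale open. Large-time gradient estimates are given in [2]. To our knowledge, no uniform two-sided bound with the sharp exponent was known, even for $n=2$.

Parts of Theorem 1.1 agree with calculations in physics. These are the essential singularity of Wilhelm–Frey [19], the strong stretching law of Marko–Siggia [12], and the apparent persistence length of Kulić et al. [9], which contains the cross term. The deterministic boundary layer energy in (ii) was found for planar elasticae by Miura [13].

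The proof distinguishes three types of data according to the tension in the curve, that is, the multiplier of the length constraint.

- For *slack* data, the rescaled tension is bounded and the energy governs the density (Proposition 2.4).
- For *long* data that are not nearly straight, the entropy governs the density (Proposition 2.5).
- For *taut* data, the rescaled tension diverges and the curve is nearly straight. Energy and entropy then pull against the same tension, so their square roots add (Proposition 2.8).

The distinction between slack and taut data is a quantitative form of Miura's dichotomy for sequences of elasticae [14, Propositions 2.2 and 2.3]. Our Lemma 2.3 is a scale-invariant version of the perturbation argument in [14, Lemma 3.2]. Bounding a density from below along a regular control goes back to Léandre and Ben Arous [10, 3]. The long case is treated by Nagaev's classical method [17].

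### 1.2. Riemannian manifolds

Let $M$ be a closed Riemannian $n$-manifold. Kinetic Brownian motion on $M$ is $(\gamma,\gamma')$, where $\gamma$ is the Cartan development of $X$; see [1]. Let $p_t(z_0,z_1)$ be its density with respect to the Liouville measure on the unit tangent bundle, where $z_0=(x_0,u)$ and $z_1=(x_1,v)$. Let $E$ be the least value of $\frac12\int|\nabla_s\gamma'|^2$ among unit-speed curves of length $t$ with these clamped ends.

**Theorem 1.4.** *For every $\varepsilon\in(0,1)$ there are $t_0,C>0$ such that $p_t(z_0,z_1)$ satisfies* (1.1) *whenever $\operatorname{dist}(x_0,x_1)<t\le t_0$, with*
$$\Phi:=\Big(\sqrt E+\frac{mt}{4\sqrt{t-\operatorname{dist}(x_0,x_1)}}\Big)^2.$$

Section 2 contains the proofs of Theorem 1.1 and Corollary 1.2. Theorem 1.4 is proved in Section 3.

## 2. Euclidean case

### 2.1. Preliminaries

Given data, put $\delta:=t-|x|$ and $e:=x/|x|$, with $e$ arbitrary if $x=0$. We write $w^\perp$ for the component of $w$ orthogonal to $e$, and $\Pi_w$ for the projection onto $T_wS$. If $\theta$ is the angle between $w\in S$ and $e$, let
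$$U(w):=1-\cos\theta=\tfrac12|w-e|^2,\qquad g(w):=8\sin^2\tfrac\theta4 .$$
The function $g$ is smooth away from $-e$, and
$$U\le g\le2U,\qquad|\nabla g|^2=2U,\qquad|w^\perp|^2\le2U.\tag{2.1}$$
Every competitor for $E$ satisfies $\int_0^tU(w)=\delta$. We set
$$D:=g(u)+g(v)\le8,\qquad A:=D+\tfrac{mt}2 .$$

Let $(\bar X,\bar V)$ be an independent copy of the process with $\bar V_0=v$. The Markov property and the reversibility of $V$ give, for $\ell>0$ and $2\tau+\ell=t$,
$$p_t(x;u,v)=\mathbb E\,p_\ell(x-X_\tau-\bar X_\tau;V_\tau,\bar V_\tau).\tag{2.2}$$

We use the following standard bounds for spherical Brownian motion and bounded $\tau$. The first follows from the Li–Yau upper bound.
$$\begin{gathered}\mathbb E\,e^{(1-\varepsilon)d(V_0,V_\tau)^2/2\tau}\le C_\varepsilon,\qquad \mathbb P(\operatorname{diam}V([0,\tau])>\rho)\le Ce^{-c\rho^2/\tau},\\ \mathbb P(\operatorname{diam}V([0,\tau])\le\rho)\ge ce^{-C\tau/\rho^2}.\end{gathered}\tag{2.3}$$

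The number $\lambda-\Lambda(\lambda)$ is the lowest eigenvalue of $-\frac12\Delta+\lambda U$. By the harmonic approximation [18], it is $(1+o(1))m\sqrt\lambda/2$ as $\lambda\to\infty$. Hence
$$I(r)\le\frac C{1-r},\qquad I(r)=\frac{(1+o(1))\,m^2}{16(1-r)}\quad(r\to1).\tag{2.4}$$

**Lemma 2.1.** *We have $\sup p_t\le C\max\{1,t^{-2n}\}$.*

*Proof.* We use Hörmander's theorem in the following uniform form, obtained by iterating the subelliptic estimates of [5, Appendix B.1]. Let $Z_0,\dots,Z_k$ be smooth vector fields on an open set $O$, depending smoothly on a parameter in a compact set. Suppose that their brackets span the tangent space at every point, for every parameter. Then for each $z\in O$, all solutions of $(\sum_{i\ge1}Z_i^2+Z_0)f=0$ satisfy $|f(z)|\le C\|f\|_{L^1(O)}$, with $C$ independent of the parameter.

Since $\sup p_t$ is nonincreasing, we may assume that $t\le1$. Fix a target $(x_*,v)$ and put $\eta=\sqrt t$. The function $f=p_s(x;u,w)$ solves $\partial_sf+\langle w,\nabla_xf\rangle=\frac12\Delta f$. Introduce $\tau,z\in\mathbf R$ and $y,\varphi\perp v$ by
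$$s=t\tau,\qquad x=x_*+(s-t-\eta^4z)v+\eta^3y,\qquad w=\eta\varphi+\sqrt{1-\eta^2|\varphi|^2}\,v .$$
On $O=\{|\tau-1|,|z|,|y|,|\varphi|<\frac12\}$ the equation becomes
$$\partial_\tau f+\langle\varphi,\nabla_yf\rangle+q_\eta\,\partial_zf=\tfrac12\Delta_\eta f,\qquad q_\eta=\frac{|\varphi|^2}{1+\sqrt{1-\eta^2|\varphi|^2}}.$$
Here $\Delta_\eta$ is elliptic in $\varphi$, and all coefficients are smooth in $\eta\in[0,1]$. The bracket condition holds because $\nabla^2q_\eta>0$. Since $p_s$ is a probability density, $\|f\|_{L^1(O)}\le C\eta^{-(4m+4)}=Ct^{-2n}$. ∎

### 2.2. Slack data

In this subsection we put
$$\eta:=\sqrt{\delta/t}\in(0,1],\qquad h:=t/\eta^2=t^2/\delta .$$
With a path $w:[0,1]\to S$ we associate $y:=(w-e)/\eta$. It takes values in the sphere $\Sigma:=(S-e)/\eta$, whose radius is at least $1$. Define
$$\mathcal E(w):=\frac12\int_0^1|y'|^2,\qquad F(w):=\Big(\int_0^1y^\perp,\ \frac12\int_0^1|y|^2,\ y(1)\Big)\in e^\perp\times\mathbf R\times\Sigma,$$
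and let $z:=(0,1,(v-e)/\eta)$. Rescaling time gives
$$hE=\min\{\mathcal E(w)\mid w(0)=u,\ F(w)=z\}.$$
For $Y_s:=V_{ts}$, the density of $F(Y)$ at $z$ is $\delta^np_t(x;u,v)$.

Since $\langle y,e\rangle=-\eta|y|^2/2$, we have
$$\int_0^1\Big|y-\int_0^1y\Big|^2=2F_2-|F_1|^2-\eta^2F_2^2\ge1-|F(w)-z|^2.$$
Consequently
$$|F(w)-z|\le\tfrac12\quad\Longrightarrow\quad\operatorname{diam}y([0,1])\ge\tfrac12\ \text{ and }\ \mathcal E(w)\ge\tfrac18.\tag{2.5}$$

**Lemma 2.2.** *If $Dt\le K\delta$ with $K\ge1$, then $\frac18\le hE\le C_K$.*

*Proof.* The lower bound is (2.5). For the upper bound we construct a competitor. Let $\kappa=1/(40K)$, and note that $D\le K\eta^2$.

On $[0,2\kappa]$ let $w$ move on a great circle through $u$ and $e$. Its signed angle with $e$ passes linearly through $\theta_u,0,-\theta_u,0$ in times $\kappa,\kappa/2,\kappa/2$. Use the reversed construction for $v$ on $[1-2\kappa,1]$. These two pieces contribute $0$ to $\int w^\perp$, and at most $2\kappa D\le\eta^2/20$ to $\int U(w)$.

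On the remaining interval, let the signed angle pass linearly through $0,\beta,0,-\beta,0$ in equal times. This contributes $0$ to $\int w^\perp$ and $(1-4\kappa)(1-\frac{\sin\beta}\beta)$ to $\int U(w)$. The latter exceeds $1$ at $\beta=3\pi/2$, and is comparable to $\beta^2$ on $[0,3\pi/2]$. Hence some $\beta\le C\eta$ gives $\int_0^1U(w)=\eta^2$. All angles are at most $C_K\eta$, so $\mathcal E(w)\le C_K$. ∎

Next we show that a path which is not straight can be steered, uniformly in $\eta$.

**Lemma 2.3.** *For every $K\geq1$ there are $c,C>0$ with the following property. Let $w\in H^1([0,1];S)$ satisfy $\|y\|_\infty+\|y'\|_2\le K$ and $\operatorname{diam}y([0,1])\ge\frac12$. Then there are $B_1,\dots,B_{2n-1}\in L^2([0,1];\mathfrak{so}(n))$ of norm at most $C$ such that the solutions $R^\xi$ of*
$$R'=\eta R\sum_i\xi_iB_i,\qquad R(0)=\mathrm{Id},$$
*satisfy the following. If $0<r\le c$ and $\tilde w:[0,1]\to S$ is continuous with $\|\tilde w-w\|_\infty\le cr\eta$, then the map $\xi\mapsto F(R^\xi\tilde w)$ on $\{|\xi|<r\}$ has Jacobian at most $C$, and its image contains the ball of radius $cr$ about $F(w)$.*

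*Proof.* If $y$ is varied by a field $\nu$ tangent to $\Sigma$, the variation of $F$ is $(\int\nu^\perp,\int\langle y,\nu\rangle,\nu(1))$. For $\zeta=\zeta^\perp+\zeta_ne$ let
$$\nu_\zeta(s):=s(1-s)\Pi_{w(s)}(\zeta^\perp+\zeta_ny(s)).$$
Pairing the resulting variation of $(F_1,F_2)$ with $\zeta$ gives
$$Q(\zeta)=\int_0^1s(1-s)\,|\Pi_w(\zeta^\perp+\zeta_ny)|^2ds .$$

We claim that $Q(\zeta)\ge c_K|\zeta|^2$. Otherwise, by compactness, there are $\eta\in[0,1]$, a nonconstant continuous $y$ with $w=e+\eta y$, and $\zeta\ne0$ such that $\Pi_w(\zeta^\perp+\zeta_ny)\equiv0$.

- If $\eta>0$, this says that $w$ is always parallel to the nonzero vector $\zeta^\perp-\zeta_ne/\eta$. Hence $w$ is constant.
- If $\eta=0$, then $w\equiv e$ and $y\perp e$. Hence $\zeta^\perp+\zeta_ny\equiv0$, and $y$ is constant.

Both cases are impossible, which proves the claim.

Let $\nu_1,\dots,\nu_n$ be the fields $\nu_\zeta$ for an orthonormal basis of $\mathbf R^n$. Let $\nu_{n+k}(s):=s\Pi_{w(s)}b_k$, where $(b_k)$ is an orthonormal basis of $T_{w(1)}S$. These fields are bounded in $H^1$ and vanish at $0$. Put $B_i:=(\nu_iw^T-w\nu_i^T)'$. Then $\partial_{\xi_i}(R^\xi w)=\eta\nu_i$ at $\xi=0$. The differential of $\xi\mapsto F(R^\xi w)$ at $0$ is thus block triangular, with diagonal blocks $Q$ and the identity. Its inverse is bounded in terms of $K$.

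The rotation $R^\xi$ acts on $\tilde y$ by $\tilde y\mapsto R^\xi\tilde y+\eta^{-1}(R^\xi-\mathrm{Id})e$. For $|\xi|\le1$, this affine map has $\xi$-derivatives bounded uniformly in $\eta$. Hence $F(R^\xi\tilde w)$ is uniformly $C^2$ in $(\xi,\tilde y)$ on bounded subsets of $\mathbf R^{2n-1}\times C^0$. Near $y(1)$, the projection of $\Sigma$ to its tangent plane is a uniformly good chart. The quantitative inverse function theorem now gives the assertion. ∎

**Proposition 2.4.** *Let $K\ge1$ and $\varepsilon\in(0,1)$. There is $C$ such that all data with $At\le K\delta$ satisfy*
$$C^{-1}e^{-(1+\varepsilon)E}\le t^{2n}p_t(x;u,v)\le Ce^{-(1-\varepsilon)E}.$$

*Proof.* The assumption gives $t\le h\le2K/m$, and Lemma 2.2 applies. Constants may depend on $K$.

*Lower bound.* Write $dY=\sqrt t\,\Pi_YdW-\frac{mt}2Y\,ds$ with a Brownian motion $W$ in $\mathbf R^n$. Let $R$ be a deterministic $H^1$ path in $SO(n)$ with $R(0)=\mathrm{Id}$, and put $\Omega=R^{-1}R'$. By Girsanov's theorem, every nonnegative functional $f$ satisfies
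$$\mathbb Ef(Y)=\mathbb E\Big[f(RY)\exp\Big(-\frac1{\sqrt t}\int_0^1\langle\Omega Y,dW\rangle-\frac1{2t}\int_0^1|\Omega Y|^2\Big)\Big].\tag{2.6}$$

Let $w$ minimize $\mathcal E$ under $w(0)=u$ and $F(w)=z$. By Lemma 2.2 and (2.5), Lemma 2.3 applies to $w$. Let $R_*$ solve $R_*'=(w'w^T-ww'^T)R_*$ with $R_*(0)=\mathrm{Id}$. Then $R_*u=w$, and $R_*^{-1}R_*'$ has operator norm $|w'|$. We apply (2.6) with $R=R^\xi R_*$ and $|\xi|<r$, so that
$$\Omega=R_*^{-1}R_*'+\eta\sum_i\xi_iR_*^{-1}B_iR_* .$$
The last term in the exponent of (2.6) is at most $E+Cr/h$ in absolute value. The stochastic term has the form $Z_0+\sum\xi_iZ_i$ with $\mathbb EZ_i^2\le C/h$.

Since $t\le C\eta^2$, (2.3) and Chebyshev's inequality show that the event
$$\|Y-u\|_\infty\le cr\eta,\qquad\max_i|Z_i|\le C_r/\sqrt h$$
has probability at least $c_r>0$. On this event, Lemma 2.3 applies to $\tilde w=R_*Y$.

Now take $f=\psi\circ F$, with $\psi\ge0$ supported in the ball of radius $cr$ about $z$. Average (2.6) over $|\xi|<r$, and apply the area formula for each path in the above event. Since the density is continuous, we obtain
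$$\delta^np_t(x;u,v)\ge c_r\exp\big(-E-Cr/h-C_r/\sqrt h\big).$$
Recall that $t^{2n}=h^n\delta^n$ and $1/h\le8E$. Choosing $r$ small in terms of $\varepsilon$ proves the lower bound.

*Upper bound.* Fix a small $\rho>0$ and an integer $N\ge2$, and put $s_i=i/N$. For $1\le i\le N$, let $\mathcal G_i$ be the event that $\operatorname{diam}Y([s_{i-1},s_i])>\rho\eta$. Let $w$ be the piecewise geodesic interpolation of $Y_{s_0},\dots,Y_{s_{N-1}}$, extended as a constant to $[s_{N-1},1]$.

Suppose that $|F(Y)-z|\le\rho$ and that no $\mathcal G_i$ occurs. We claim that the event
$$\mathcal G_0:=\{\mathcal E(w)\ge hE-C_1\rho\}$$
occurs, where $C_1$ depends only on $K$ and $n$. We may assume that $\mathcal E(w)\le hE\le C$. Then $y$ is bounded in $H^1$. Since $\|w-Y\|_\infty\le2\rho\eta$, we have $|F(w)-z|\le C\rho$. By (2.5) and Lemma 2.3, there is $|\xi|\le C\rho$ with $F(R^\xi w)=z$. Thus $hE\le\mathcal E(R^\xi w)\le\mathcal E(w)+C_1\rho$, as claimed.

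For every Borel set $B$ and every $0\le i\le N$,
$$\mathbb P(\mathcal G_i\cap\{(X_t,V_t)\in B\})\le|B|\,\mathbb P(\mathcal G_i)\sup p_{t/N}.$$
For $i<N$ this is the Markov property at $s_{N-1}$. For $i=N$, apply the Markov property at $s_1$, bound the density at that time by its supremum, and reverse the rest of the curve.

We have $\mathcal E(w)/h=\sum_{i<N}Nd(Y_{s_{i-1}},Y_{s_i})^2/2t$, a sum of independent terms. Let $B$ shrink to $(x,v)$. Lemma 2.1 and (2.3) give
$$t^{2n}p_t(x;u,v)\le C_{N,\varepsilon}\Big(e^{-(1-\varepsilon)(E-C_1\rho/h)}+e^{-c\rho^2N/h}\Big).$$
First choose $\rho$ with $8C_1\rho\le\varepsilon$, and then $N$ with $c\rho^2N\ge C_K\ge hE$. This proves the upper bound with $2\varepsilon$ in place of $\varepsilon$. ∎

### 2.3. Long data

**Proposition 2.5.** *For every $K\ge1$ there are $T,C>0$ such that all data with $T\le t\le K\delta$ satisfy*
$$C^{-1}\le t^{n/2}e^{tI(|x|/t)}p_t(x;u,v)\le C.$$

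*Proof.* For $\zeta\in\mathbf C^n$, the semigroup $P_t^\zeta$ on $L^2(S)$ generated by $\frac12\Delta+\langle\zeta,\cdot\rangle$ has the kernel
$$k_t^\zeta(u,v)=\int e^{\langle\zeta,x\rangle}p_t(x;u,v)\,dx .$$
For real $\zeta$, the top eigenvalue $\Lambda(|\zeta|)$ is simple and has a positive normalized eigenfunction $\psi_\zeta$. Its Hessian $\mathsf H$ in $\zeta$ is positive definite by the second-order perturbation formula, since nonzero linear functions are nonconstant on $S$. Moreover, $\Lambda'$ increases from $0$ to $1$. So $\Lambda'(\lambda)=|x|/t$ for some $\lambda\in[0,C_K]$, and $tI(|x|/t)=\lambda|x|-t\Lambda(\lambda)$. With $\zeta=\lambda e+i\xi$, Fourier inversion gives
$$p_t(x;u,v)=(2\pi)^{-n}\int e^{-\langle\zeta,x\rangle}k_t^\zeta(u,v)\,d\xi .$$

Since $p_1$ is smooth and compactly supported, $|k_1^\zeta|\le C(1+|\xi|)^{-n-1}$. For $\xi\neq0$ we have $|k_1^\zeta|<k_1^{\lambda e}$ everywhere, and hence $\|P_1^\zeta\|<e^{\Lambda(\lambda)}$. Write $P_t^\zeta=P_1^\zeta P_{t-2}^\zeta P_1^\zeta$. By compactness, for any $\xi_0>0$ the region $|\xi|\ge\xi_0$ contributes $O(e^{-tI-ct})$.

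For $|\xi|\le\xi_0$ with $\xi_0$ small, analytic perturbation theory gives, uniformly,
$$e^{tI-\langle\zeta,x\rangle}k_t^\zeta(u,v)=e^{-t\mathsf H(\xi,\xi)/2+O(t|\xi|^3)}\big(\psi_{\lambda e}(u)\psi_{\lambda e}(v)+O(|\xi|)\big)+O(e^{-ct}).$$
Integration yields
$$(2\pi t)^{n/2}e^{tI}p_t(x;u,v)=(\det\mathsf H)^{-1/2}\psi_{\lambda e}(u)\psi_{\lambda e}(v)+o(1)$$
uniformly as $t\to\infty$. The main term is bounded above and below. ∎

Using Proposition 2.4 for $1\le t\le T$, we obtain in particular
$$\mathcal V(t)\,p_t(x;u,v)\ge e^{-C_Kt}\qquad\text{if }1\le t\le K\delta.\tag{2.7}$$

### 2.4. Taut data

Let $J_\tau:=\int_0^\tau U(V_s)\,ds$, and define $\bar J_\tau$ in the same way from $\bar V$. We first estimate the effect of a strong tension $a^2$.

**Lemma 2.6.** *Let $\varepsilon\in(0,1)$. If $a$ and $a\tau$ are large in terms of $\varepsilon$ and $n$, then*
$$\mathbb E\,e^{-a^2J_\tau}\le\exp\big(-(1-\varepsilon)^2a\,(g(u)+m\tau/2)\big).$$

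*Proof.* Let $G=\chi\circ g$, where $\chi$ is smooth, $0\le\chi'\le1$, $\chi(r)=r$ for $r\le4(1-\varepsilon)$, and $\chi$ is constant near $4$. Then $G$ is smooth and
$$(1-\varepsilon)g\le G\le2U,\qquad|\nabla G|^2\le2U,\qquad\Delta G\ge m-C_\varepsilon U.$$
The last inequality holds because $\Delta G$ is smooth and radial, and equals $m$ at $e$.

Put $\alpha(s)=\min\{(1-\varepsilon)a,\ \varepsilon a^2(\tau-s)/4\}$ and
$$Z_s=\exp\Big(-a^2J_s-\alpha(s)G(V_s)+\frac m2\int_0^s\alpha\Big).$$
The drift of $Z$, divided by $Z$, is
$$-a^2U-\alpha'G+\tfrac12\alpha^2|\nabla G|^2+\tfrac12\alpha(m-\Delta G)\le\big(-\tfrac\varepsilon2a^2+C_\varepsilon a\big)U\le0 .$$
Thus $\mathbb EZ_\tau\le Z_0$. If $a\tau\ge4/\varepsilon^2$, then $\alpha=(1-\varepsilon)a$ on $[0,(1-\varepsilon)\tau]$, and the assertion follows. ∎

The next lemma joins two taut end pieces by a middle piece that is not taut.

**Lemma 2.7.** *Given $\varepsilon\in(0,1)$ and $K\ge1$, there are $L\geq2$ and $K'$ with the following property. Suppose that $L\delta(1+A^{-1})\le\ell\le t$, and that $\tilde x\in\mathbf R^n$ and $\tilde u,\tilde v\in S$ satisfy*
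$$\varepsilon\delta\le\ell-\langle\tilde x,e\rangle\le\delta,\qquad|\tilde x^\perp|\le K\delta(1+A^{-1/2}),\qquad U(\tilde u)+U(\tilde v)\le K\delta/t .$$
*Then the quantities $\tilde\delta,\tilde D$ of the data $(\ell,\tilde x,\tilde u,\tilde v)$ satisfy $\varepsilon\delta/2\le\tilde\delta\le\delta$ and $\tilde D\ell\le K'\tilde\delta$.*

*Proof.* Take $L=4K^2/\varepsilon$. Then $\langle\tilde x,e\rangle\ge\ell/2$, and
$$|\tilde x|-\langle\tilde x,e\rangle\le|\tilde x^\perp|^2/\ell\le2K^2\delta/L=\varepsilon\delta/2 .$$
This bounds $\tilde\delta$, and also shows that $U(\tilde x/|\tilde x|)\le\delta/\ell$. The triangle inequality and (2.1) now give $\tilde D\le C_K\delta/\ell$. ∎

**Proposition 2.8.** *Consider a sequence of data with $\delta/t\to0$ and $At/\delta\to\infty$, and put $\Psi:=A^2/(4\delta)$. Then $\Psi\to\infty$,*
$$\sqrt E=\frac D{2\sqrt\delta}+o(\sqrt\Psi),\qquad\text{and}\qquad-\log\big(\mathcal V(t)p_t(x;u,v)\big)=(1+o(1))\Psi .$$

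*Proof.* Since $A\ge mt/2$, the assumptions imply that
$$1+t+\delta/t^2=o(\Psi).\tag{2.8}$$
Put $a_0:=A/(2\delta)$. Then $a_0\to\infty$, $a_0t\to\infty$, $a_0^2\delta=\Psi$ and $a_0A=2\Psi$. We fix $\varepsilon\in(0,\frac14)$, and let $\varepsilon\to0$ at the end of each step.

*Step 1: the energy.* Let $w$ be a minimizer. By (2.1) and the Cauchy–Schwarz inequality, $\int|(g\circ w)'|\le2\sqrt{E\delta}$. Also $\min g\circ w\le2\delta/t$. Hence
$$2\sqrt{E\delta}\ge D-4\delta/t=D-o(A).$$

For the opposite inequality, let $a=(D+\varepsilon A)/(2(1-\varepsilon)\delta)$. Starting from $u$, move along a meridian for time $t/4$ with $\theta'=-2a\sin(\theta/2)$. Then $(g\circ w)'=-2aU\le-ag$ and $|w^\perp|\le|\theta'|/a$. Do the same from $v$. Summing over the two pieces, we find that:

- $\int U\le D/(2a)\le(1-\varepsilon)\delta$;
- the energy is $a^2\int U\le(D+\varepsilon A)^2/(4(1-\varepsilon)\delta)$;
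- the final values of $g$ sum to at most $De^{-at/4}\le8\delta/t$;
- $\int|w^\perp|\le C\sqrt D/a\le C_\varepsilon\delta A^{-1/2}$.

Use the first piece at the start of the curve, and the reversed second piece at its end. Eventually Lemma 2.7 applies to the remaining data, with $\ell=t/2$. By Lemma 2.2 and (2.8), the gap can be filled with energy $C_\varepsilon\delta/t^2=o(\Psi)$. This proves the formula for $E$.

*Step 2: upper bound for the density.* Use (2.2) with $\ell=\varepsilon t$. The integrand vanishes unless $\langle x-X_\tau-\bar X_\tau,e\rangle<\ell$, that is, unless $J_\tau+\bar J_\tau<\delta$. By Chebyshev's inequality and Lemma 2.6, this event has probability at most
$$\exp\big(a_0^2\delta-(1-\varepsilon)^2a_0(D+m\tau)\big)\le\exp\big(\Psi-2(1-\varepsilon)^3\Psi\big).$$
By Lemma 2.1 and (2.8), $\mathcal V(t)\sup p_\ell\le e^{o(\Psi)}$. The upper bound follows.

*Step 3: change of measure.* Let $a=a_0/(1-2\varepsilon)$ and $\tau\in[t/4,t/2]$. Let $\mathbb Q$ be the measure under which $V$ and $\bar V$ are independent and each solves
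$$dV=\Pi_VdW-\tfrac m2V\,ds-a\nabla g(V)\,ds\tag{2.9}$$
up to time $\tau$. The drift is bounded, and we set $\nabla g(-e)=0$. By Girsanov's theorem,
$$\frac{d\mathbb P}{d\mathbb Q}=\exp\big(aZ-a^2(J_\tau+\bar J_\tau)\big),\qquad\mathbb E_{\mathbb Q}Z^2=2\,\mathbb E_{\mathbb Q}(J_\tau+\bar J_\tau),$$
where $Z$ is the sum of the two stochastic integrals of $\nabla g$.

Put $\omega=1-U/2$, so that $g=4-4\sqrt\omega$, and let $g_\kappa=4-4\sqrt{\omega+\kappa}$ for $\kappa>0$. From $\Delta\omega=-m(\omega-\frac12)$ and $|\nabla\omega|^2=\omega(1-\omega)$ we get
$$\Delta g_\kappa\le\frac{m\omega-(m-1)(1-\omega)}{\sqrt{\omega+\kappa}}\le m .$$
Apply Itô's formula to $g_\kappa$ and let $\kappa\to0$, noting that $V$ spends no time at $-e$. For $s_1<s_2$ we obtain
$$\mathbb E_{\mathbb Q}g(V_{s_2})-\mathbb E_{\mathbb Q}g(V_{s_1})\le\int_{s_1}^{s_2}\Big(\frac m2-2a\,\mathbb E_{\mathbb Q}U(V_s)\Big)ds.\tag{2.10}$$
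In particular $\mathbb E_{\mathbb Q}g(V_s)\le A$ for $s\le\tau$, and
$$\mathbb E_{\mathbb Q}(J_\tau+\bar J_\tau)\le\frac{D+m\tau}{2a}\le(1-2\varepsilon)\delta.\tag{2.11}$$
Since $2U\ge g$, Gronwall's inequality also gives
$$\mathbb E_{\mathbb Q}g(V_\tau)\le e^{-a\tau}g(u)+\frac m{2a}\le\frac{10\delta}t.\tag{2.12}$$

We have $|(\nabla g(w))^\perp-w^\perp|\le2U(w)$. Integrating the transverse part of (2.9), we get for $s\le\tau$
$$a|X_s^\perp|\le|u^\perp|+|V_s^\perp|+\Big|\int_0^s\Pi_VdW\Big|+2aJ_s .$$
The first three terms on the right have expectation at most $C\sqrt A$. Hence
$$\mathbb E_{\mathbb Q}|X_s^\perp|\le C\delta(1+A^{-1/2}).\tag{2.13}$$
The same bounds hold for the second copy.

*Step 4: lower bound for the density.* By (2.11), we have $J_\tau+\bar J_\tau\le(1-\varepsilon)\delta$ with $\mathbb Q$-probability at least $\varepsilon$. By (2.11)–(2.13) and Markov's inequality, there is $K=K(n,\varepsilon)$, independent of $\tau$, such that the following all hold with $\mathbb Q$-probability at least $\varepsilon/2$:
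$$J_\tau+\bar J_\tau\le(1-\varepsilon)\delta,\qquad|Z|\le K\sqrt\delta,$$
$$U(V_\tau)+U(\bar V_\tau)\le K\delta/t,\qquad|X_\tau^\perp+\bar X_\tau^\perp|\le K\delta(1+A^{-1/2}).$$
The $\mathbb P$-probability of this event is therefore at least
$$\tfrac\varepsilon2\exp\big(-aK\sqrt\delta-a^2\delta\big)=\exp\big(-(1-2\varepsilon)^{-2}\Psi-o(\Psi)\big).$$

Take $L$ from Lemma 2.7, and choose
$$\ell=\min\{t/2,\ \sqrt\delta+L\delta\},\qquad\tau=(t-\ell)/2 .$$
Eventually $\ell\ge L\delta(1+A^{-1})$, because $t/\delta$, $At/\delta$ and $A/\sqrt\delta$ all diverge. So on the above event, Lemma 2.7 applies to the middle data in (2.2). There are two cases.

- If $\delta\le1$, then $\ell^2\le C_\varepsilon\tilde\delta$, so the middle data are slack. Proposition 2.4 and Lemma 2.2 give $\mathcal V(\ell)p_\ell\ge\exp(-C_\varepsilon(1+\delta/\ell^2))$.
- If $\delta>1$, then $1\le\ell\le C_\varepsilon\tilde\delta$, and (2.7) gives $\mathcal V(\ell)p_\ell\ge e^{-C_\varepsilon\delta}$.

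We have $\delta/\ell^2\le1+4\delta/t^2$ and $\mathcal V(\ell)\le\mathcal V(t)$. By (2.8), $\mathcal V(t)p_\ell\ge e^{-o(\Psi)}$ in both cases. Inserting this into (2.2) completes the proof. ∎

*Proof of Theorem 1.1.* If (1.1) fails for some $\varepsilon$, there is a sequence of data with
$$|\log(\mathcal V(t)p_t)+\Phi|-\varepsilon\Phi\to\infty.\tag{2.14}$$
After passing to a subsequence, one of three cases occurs.

Suppose first that $At/\delta$ is bounded. Then $t$ and $t^2/\delta$ are bounded, and so is $tI(|x|/t)$ by (2.4). Hence $\Phi=E+O(1+\sqrt E)$, and Proposition 2.4 contradicts (2.14).

Suppose next that $At/\delta\to\infty$ and $t/\delta$ is bounded. Then $t\to\infty$, $I(|x|/t)$ is bounded, and $E=O(1/t)$ by Lemma 2.2. Hence $\Phi=tI(|x|/t)+O(1)$, and Proposition 2.5 contradicts (2.14).

Suppose finally that $At/\delta\to\infty$ and $\delta/t\to0$. By (2.4) and Proposition 2.8,
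$$\sqrt\Phi=\frac D{2\sqrt\delta}+\frac{mt}{4\sqrt\delta}+o(\sqrt\Psi)=(1+o(1))\sqrt\Psi .$$
The density estimate of Proposition 2.8 again contradicts (2.14). ∎

*Proof of Corollary 1.2.* We have $E_t(tx;u,v)=E_1(x;u,v)/t$, and $E_1$ is locally bounded by Lemma 2.2. So (i) follows from Theorem 1.1. Part (ii) is Proposition 2.8 with $t,u,v$ fixed. ∎

## 3. Riemannian case

We choose coordinates in which the longitudinal constraint is exactly the Euclidean one. Curvature then enters only through error terms. Throughout, $t$ is small and $\delta:=t-\operatorname{dist}(x_0,x_1)$.

### 3.1. Adapted coordinates

Let $e$ be the initial direction of the minimizing geodesic from $x_0$ to $x_1$, arbitrary if $x_0=x_1$. Use normal coordinates $x^\perp$ on the hypersurface $\exp_{x_0}(e^\perp)$, together with the signed distance $x_n$ from it. Then $x_0=0$ and $x_1=(t-\delta)e$.

Take an orthonormal frame that is parallel along the $x_n$-lines, has last vector $\nabla x_n$, and equals the coordinate frame at $0$. These choices can be made to depend smoothly on a point of the compact frame bundle of $M$, so all constants below are uniform.

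If $w\in S$ denotes the frame components of the velocity of a unit-speed curve $\gamma$, then
$$x_n'=\langle w,e\rangle,\qquad(x^\perp)'=H(x)w^\perp,\qquad\nabla_s\gamma'=w'-\Gamma(x,w^\perp)w.\tag{3.1}$$
Here $H$ and $\Gamma$ are smooth, $H(0)=\mathrm{Id}$, and $\Gamma$ is skew-symmetric and linear in $w^\perp$. We define $U,g,D,A$ through frame components. Every competitor still satisfies $\int_0^tU(w)=\delta$.

The Liouville measure is invariant, and $p_t(z_0,z_1)=p_t(-z_1,-z_0)$. Thus (2.2) holds with the second copy started from $-z_1$ and its velocity reversed. For that copy, $x_n'$, $H$ and $\Gamma$ change sign in (3.1), which affects no estimate below.

Lemma 2.1 also persists for small $t$. Indeed, center the coordinates at the target with $e=v$, and rescale as in its proof. The term $\langle\varphi,\nabla_y\rangle$ becomes $\langle H(x)\varphi,\nabla_y\rangle$, and a drift of order $t$ in $\varphi$ is added. The operator is smooth in $\eta$ and unchanged at $\eta=0$, so the bracket condition holds for small $\eta$.

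### 3.2. Slack and taut data

**Proposition 3.1.** *Lemma 2.2 and Proposition 2.4 hold on $M$ for $t\le t_0(K)$.*

*Proof.* Let $w:[0,1]\to S$ be continuous with $w(0)=u$, and develop the curve with tangent $w(s/t)$. Its frame velocity is $Ow$, where $O'=t\,\Gamma(x,(Ow)^\perp)O$ and $O(0)=\mathrm{Id}$. Write
$$O=\mathrm{Id}+\eta\tilde O,\qquad x^\perp=t\eta\alpha,\qquad x_n=t(s-\eta^2\beta),\qquad\hat y:=\frac{Ow-e}\eta=Oy+\tilde Oe .$$
Then
$$\alpha'=H(x)\hat y^\perp,\qquad\beta'=\tfrac12|\hat y|^2,\qquad\tilde O'=t\,\Gamma(x,\hat y^\perp)O .$$
The endpoint map is $F^M(w):=(\alpha,\beta,\hat y)(1)$. This system is smooth in $t$ and $\eta$, and it gives $F^M=F$ at $t=0$. Therefore $F^M-F=O(t)$ in $C^2$ on bounded sets of paths $y\in C^0$, uniformly in $\eta$.

It follows that for small $t$, Lemma 2.3 holds for $F^M$ with the same $B_i$. Likewise, (2.5) applies to bounded paths with $|F^M(w)-z|\le\frac14$. Development preserves the bending energy, so steering the competitor of Lemma 2.2 gives $\frac18\le hE\le C_K$.

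The density of $F^M(Y)$ at $z$ is $\delta^np_t(z_0,z_1)$ up to a factor $1+O(t)$. The diameter of the tangent path over an interval, measured by parallel transport, is unchanged when the curve is reversed. Together with Lemma 2.1 and the estimates for $Y$, these are all the properties used in the proof of Proposition 2.4. That proof therefore applies with $F^M$ in place of $F$. ∎

**Proposition 3.2.** *Proposition 2.8 holds on $M$ for sequences with $t\to0$.*

*Proof.* We first check Lemma 2.7, where $\tilde x$ is now the coordinate difference of the two inner endpoints. Their distance $d$ satisfies
$$\langle\tilde x,e\rangle\le d\le\big(\langle\tilde x,e\rangle^2+C|\tilde x^\perp|^2\big)^{1/2}.$$
This gives the bounds on $\tilde\delta$ after enlarging $L$. The frame velocity $w$ of the connecting geodesic satisfies $\int U(w)=d-\langle\tilde x,e\rangle\le\delta$, and $|(U\circ w)'|\le CU(w)$ by (3.1). Hence $U(w)\le C\delta/\ell$ along it, and the bound on $\tilde D$ follows as before.

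In Step 1, the curvature vector differs from $w'$ by at most $C\sqrt{U}$. This adds an error $C\delta=o(A)$ to the lower bound for $2\sqrt{E\delta}$. For the two end pieces we prescribe the same frame velocities as before. Their energy changes by a factor $1+O(1/a)$, which tends to $1$. Their transverse displacement is at most $C\int|w^\perp|$.

In the remaining steps, let $V$ denote the frame velocity of kinetic Brownian motion. It is a spherical Brownian motion with the additional drift $b=\Gamma(x,V^\perp)V$. By (2.1), $|b|\le C\sqrt U$, so
$$|\langle b,\nabla f\rangle|\le CU\qquad\text{for }f=G,\ g,\ g_\kappa.\tag{3.2}$$
In Lemma 2.6 this term is absorbed into $C_\varepsilon aU$. Since $x_n$ is $1$-Lipschitz, Step 2 is unchanged.

In Step 3 we use the drift $-(a+C)\nabla g$. By (3.2), the estimates (2.10)–(2.12) remain valid, while $(a+C)^2\delta=(1+o(1))a^2\delta$. The transverse estimate acquires the term
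$$\mathbb E_{\mathbb Q}\int_0^\tau|b|\le C\sqrt{t\delta}\le C\sqrt A .$$
So (2.13) holds for $\int_0^sV^\perp$ at every $s\le\tau$. Integrating by parts, it also holds for the actual displacement $\int_0^\tau H(x)V^\perp$.

In Step 4 only the case $\delta\le1$ occurs. Since $\ell\le t\to0$, Proposition 3.1 applies to the middle piece. ∎

*Proof of Theorem 1.4.* If the assertion fails, there is a sequence of data with $t\to0$ that satisfies (2.14). Passing to a subsequence, $At/\delta$ is either bounded or divergent.

In the first case, $t^2/\delta$ is bounded, so $\Phi=E+O(1+\sqrt E)$. This contradicts Proposition 3.1. In the second case, $\delta/t\to0$ because $A$ is bounded. Proposition 3.2 then gives $\Phi=(1+o(1))\Psi$ and $-\log(t^{2n}p_t)=(1+o(1))\Psi$, which again contradicts (2.14). ∎
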